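# Necessary and sufficient conditions for BSDEs, reflected BSDEs and Dynkin games with integrable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider backward stochastic differential equations (BSDEs) whose generator has a concave Lipschitz modulus $h$ in $z$. We determine the exact integrability of the data needed for existence, and the exact uniqueness class. In particular, BSDEs are well posed for integrable data, and doubly reflected BSDEs with class (D) barriers have at most one solution, if and only if $\int_1^\infty h(r)^2r^{-3}\,dr<\infty$. This answers a question of Fan, Hu and Tang. We also give a necessary and sufficient condition for a Dynkin game with arbitrary optional payoffs $L\le U$ to have a value in ordinary stopping times. It applies to linear and nonlinear expectations, and assumes neither semicontinuity nor Mokobodzki's condition.

## 1. Introduction and results

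Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\mathcal F_t)$. Stopping times take values in $[0,T]$ unless stated otherwise. We study
$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s .\tag{1}$$
A solution is a progressive pair with $Y$ continuous and $\mathbb R^m$-valued and $\int_0^T(|Z|^2+|f(s,Y,Z)|)\,ds<\infty$ a.s. Put $F=\int_0^T|f(t,0,0)|\,dt$.

### 1.1 Previous results

**Integrable data.** Briand, Delyon, Hu, Pardoux and Stoica [BDH] solved (1) for $\xi,F\in L^1$ when $f$ is monotone in $y$, Lipschitz in $z$, and
$$|f(t,y,z)-f(t,y,0)|\le\gamma(g_t+|y|+|z|)^\kappa,\qquad 0<\kappa<1,\quad g\ge0,\quad E\int_0^Tg_t\,dt<\infty.\tag{Z}$$
For $m=1$, Fan, Hu and Tang [FHT1] reached the growth $|z|/\ell_{n,\alpha}(|z|)$ for $\alpha>1/2$. Here, for large $r$,
$$\ell_{n,\alpha}(r)\asymp(\log r\cdots\log^{(n-1)}r)^{1/2}(\log^{(n)}r)^\alpha .$$
They left existence for $0<\alpha\le1/2$ open [FHT1, Remark 2.3].

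For growth $\lambda|z|$, integrability of $|\xi|\exp(\mu\sqrt{2\log(1+|\xi|)})$ suffices if $\mu\ge\lambda\sqrt T$ and does not suffice if $\mu<\lambda\sqrt T$ [HT, FH]. This condition was shown to be close to optimal in [FHT2, Remark 2.6]. Uniqueness is known in classes of the same form [BHT, FH].

**Dynkin games.** The value is known to exist for bounded right-continuous payoffs [LM]. It also exists when $L$ and $-U$ are both right upper semicontinuous and Mokobodzki's condition holds [ALM, KQR, GIOQ]. Under (Z), Klimsiak and Rzymowski proved the latter result for class (D) payoffs separated by a semimartingale [KR1]. They treated càdlàg payoffs without such separation in [KR2].

For irregular payoffs the value can fail to exist, and [GIOQ, KR1] enlarge the strategy sets to "stopping systems". For reflected BSDEs, [KR1] proves existence without (Z), but uniqueness only with it.

### 1.2 Setting

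Throughout, $h:[0,\infty)\to[0,\infty)$ is concave, nondecreasing and not identically zero, with $h(r)\le\lambda r$ for some $\lambda\ge1$. Let $\mathfrak F(h)$ be the set of progressive generators such that:

* $f$ is continuous in $y$, and $\langle y-y',f(t,y,z)-f(t,y',z)\rangle\le\beta|y-y'|^2$ for some $\beta\ge0$;
* $\int_0^T\sup_{|y|\le r}|f(t,y,0)|\,dt<\infty$ a.s. for every $r$;
* $|f(t,y,z)-f(t,y,z')|\le h(|z-z'|)$.

The choice $h(r)=\lambda r$ includes the Lipschitz generators. Define
$$I(x)=\int_1^{x\vee1}\frac{h(r)^2}{r^3}\,dr,\qquad \Psi_t(x)=x\exp\sqrt{2t\,I(x)} .$$

### 1.3 New results

**Theorem 1 (exact existence class).**

(i) If $f\in\mathfrak F(h)$ and $E\Psi_T(|\xi|+F)<\infty$, then (1) has exactly one solution for which $\Psi_t(|Y_t|)$ is of class (D).

(ii) Let $\nu$ be any probability law on $[0,\infty)$ with $\int\Psi_T\,d\nu=\infty$. There is a $\xi$ with law $\nu$ such that, for every scalar generator $f\ge h(|z|)$, equation (1) has no solution with $Y^-$ of class (D).

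Thus no weaker condition on the law of $|\xi|$ suffices. Some examples:

| $h(r)$ for large $r$ | $\Psi_T(x)$ for large $x$, up to constant factors |
|---|---|
| $c\,r(\log r)^{-\alpha}$, $0\le\alpha<\frac12$ | $x\exp\big(c\sqrt{2T/(1-2\alpha)}\,(\log x)^{1/2-\alpha}\big)$ |
| $c\,r(\log r)^{-1/2}$ | $x\exp\big(c\sqrt{2T\log\log x}\big)$ |
| any $h$ with $I(\infty)<\infty$ | $x$ |

**Theorem 2 (exact uniqueness class).** Suppose $I(\infty)=\infty$. Let $G:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and put $\Phi(x)=x\,e^{G(I(x))}$.

(i) If $\int_1^\infty G(s)^2s^{-2}ds=\infty$, then for every $f\in\mathfrak F(h)$ and every $\xi$, (1) has at most one solution with $\Phi(|Y|)$ of class (D).

(ii) If the integral is finite, the scalar equation with $\xi=0$ and $f=h(|z|)$ has a solution with $Y\ge0$, $Y_0>0$ and $\Phi(Y)$ of class (D).

This is an analogue of Täcklind's theorem for the heat equation [T]. To my knowledge it is new even for Lipschitz generators. For these, with $\Phi(x)=x\exp\big(\sqrt{\log x}/(\log\log x)^a\big)$ for large $x$, uniqueness holds exactly when $a\le1/2$.

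For games, let $L\le U$ be optional real processes with $L_T=U_T=\xi$. We consider three settings.

* **(I)** The filtration is any filtration satisfying the usual conditions, $L$ and $U$ are of class (D), and $\mathcal E_{\theta,\tau}\eta=E[\eta\mid\mathcal F_\theta]$.
* **(II)** $m=1$, $f\in\mathfrak F(h)$, $E\Psi_T(F)<\infty$, and $\Psi_T(|L|\vee|U|)$ is of class (D).
* **(III)** $m=1$, $f\in\mathfrak F(r\mapsto\lambda r)$ satisfies (Z), $EF<\infty$, and $L$ and $U$ are of class (D). This is the setting of [KR1].

In (II) and (III), $\mathcal E_{\theta,\tau}\eta$ is the value at $\theta$ of the solution of the BSDE with terminal value $\eta$ at $\tau$. Put
$$J(\tau,\sigma)=L_\tau1_{\{\tau\le\sigma\}}+U_\sigma1_{\{\sigma<\tau\}},\qquad \mathcal J_\theta(\tau,\sigma)=\mathcal E_{\theta,\tau\wedge\sigma}J(\tau,\sigma),$$
$$V(\theta)=\operatorname*{ess\,sup}_{\tau\ge\theta}\operatorname*{ess\,inf}_{\sigma\ge\theta}\mathcal J_\theta(\tau,\sigma),\qquad W(\theta)=\operatorname*{ess\,inf}_{\sigma\ge\theta}\operatorname*{ess\,sup}_{\tau\ge\theta}\mathcal J_\theta(\tau,\sigma).$$
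Let $\overline L_t=\limsup_{s\downarrow t,\,s>t}L_s$ and $\underline U_t=\liminf_{s\downarrow t,\,s>t}U_s$, with $\overline L_T=\underline U_T=\xi$.

As in [KR1], a solution of the *reflected BSDE* is a progressive triple $(Y,Z,R)$ satisfying (1) with $R_T-R_t$ added on the right. Here $Y$ has left and right limits, $L\le Y\le U$, $R$ has finite variation, $R_0=0$, and
$$\int_0^T\big(Y_{t-}-\limsup_{s\uparrow t}L_s\big)\,dR^{*,+}_t+\sum_{t<T}(Y_t-L_t)(R_{t+}-R_t)^+=0,\tag{2}$$
together with the mirror condition for $U$. The process $R^{*,+}$ is the positive variation of the càdlàg part of $R$.

**Theorem 3 (exact condition for a value).** In each of (I), (II) and (III), we have $V(\theta)=W(\theta)$ for all stopping times $\theta$ if and only if
$$\min(U_\theta,\overline L_\theta)\le\max(L_\theta,\underline U_\theta)\quad\text{a.s., for all stopping times }\theta.\tag{R}$$
In (II) and (III), every solution of the reflected BSDE satisfies $Y_\theta=V(\theta)=W(\theta)$. Hence there is at most one solution.

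Each of the following alone implies (R):

* $L$ is right upper semicontinuous;
* $U$ is right lower semicontinuous;
* some process with right limits lies between $L$ and $U$.

So under Mokobodzki's condition, stopping systems are never needed for the value to exist. Condition (R) fails if $L_0=-1$, $U_0=1$ and $L_t=U_t=\sin(1/t)$ for $t>0$.

**Corollary 4 (the $L^1$ threshold).** The following are equivalent, where (b)–(d) are required for all $f\in\mathfrak F(h)$ and $\xi$ with $E(|\xi|+F)<\infty$.

(a) $\int_1^\infty h(r)^2r^{-3}dr<\infty$.

(b) Equation (1) has a solution of class (D).

(c) Equation (1) has at most one solution of class (D).

(d) Every scalar reflected BSDE with class (D) barriers has at most one solution.

The proofs build on several known ideas: test functions [FHT2], localization along stationary sequences of stopping times [KR1], time stepping as in [T], Dudley's exploding integrand [D], and $\varepsilon$-optimal times for families of random variables [LM, KQR].

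## 2. The basic estimate

In Sections 2–5, $C$ denotes constants depending only on $\lambda,\beta,T$.

The function $h$ is subadditive, and $\bar h(r)=h(r)/r$ is nonincreasing and at most $\lambda$. Hence
$$I(cx)\le I(x)+\lambda^2\log c\quad(c\ge1),\qquad \Psi_t(x+y)\le C(\Psi_t(x)+\Psi_t(y)).\tag{3}$$

Put $b=\beta+\lambda^2/2$. An *$h$-process* on $[\theta,\tau]$ is a nonnegative càdlàg adapted process $X$ with
$$dX_t=dA_t-\big(bX_t+h(|H_t|)\big)dt+H_t\,dB_t,$$
where $A$ is adapted, càdlàg and nondecreasing.

Suppose $D$ is continuous and $\mathbb R^m$-valued, with $dD=-v\,dt+H\,dB$. Put $\hat D=1_{\{D\ne0\}}D/|D|$, and suppose $\langle\hat D,v\rangle\le\alpha+\beta|D|+h(|H|)$ with $\alpha\ge0$ pathwise integrable. Then $|D|+\int\alpha\,dt$ is an $h$-process.

Indeed, put $w^2=|H|^2-|H^*\hat D|^2$. The Itô–Tanaka formula [BDH, Lemma 2.2] says that, up to a nondecreasing term,
$$d|D|=\langle\hat D,dD\rangle+1_{\{D\neq0\}}\frac{w^2}{2|D|}dt .$$
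On $\{D\neq 0\}$ we have $h(|H|)\le h(|H^*\hat D|)+\lambda w$ and $\lambda w\le w^2/(2|D|)+\lambda^2|D|/2$, which proves the claim.

In particular, if $Y$ and $Y'$ solve BSDEs with generator $f\in\mathfrak F(h)$, then $|Y-Y'|$ and $|Y|+\int_0^\cdot|f(s,0,0)|\,ds$ are $h$-processes.

**Lemma 5.** Let $X$ be an $h$-process on $[\theta,\tau]$ with $\Psi_t(X_t)$ of class (D). Then
$$\Psi_\theta(X_\theta)\le C\,E[1+\Psi_\tau(X_\tau)\mid\mathcal F_\theta],\tag{4}$$
and for every $\delta\in(0,1]$,
$$X_\theta\le C\delta+Ce^{\lambda\sqrt{2T\log(1/\delta)}}\,E[\Psi_{\tau-\theta}(X_\tau)\mid\mathcal F_\theta].\tag{5}$$
In particular, $X_\tau=0$ implies $X=0$.

*Proof.* Put $a(r)=\sqrt{1+I(r)}$. For $x\ge1$ define
$$u(t,x)=\int_0^xe^{\sqrt{2t}\,a(r)}dr .$$
For $0<r\le x$, (3) gives
$$0\le\omega:=a(x)-a(r)\le\frac{\lambda^2\log(x/r)}{a(x)}.$$
Therefore $e^{-\sqrt{2t}\,\omega}\ge(r/x)^{\lambda^2\sqrt{2T}}$, and so
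$$u\le xu_x\le Cu,\qquad \Psi_t(x)\le xu_x\le C\Psi_t(x).\tag{6}$$
Also
$$a(r)e^{-\sqrt{2t}\,\omega}\ge a(r)(1-\sqrt{2t}\,\omega)\ge a(x)-\lambda^2(1+\sqrt{2t})\log(x/r).$$
Since $\int_0^x\log(x/r)\,dr=x$, for $t>0$ we obtain
$$u_t\ge xu_x\,\frac{a(x)-C}{\sqrt{2t}},\qquad u_{xx}=u_x\frac{\sqrt{2t}\,\bar h(x)^2}{2x\,a(x)} .$$
For $z\ge0$, the arithmetic–geometric mean inequality gives
$$\frac{x\,a(x)}{\sqrt{2t}}+\frac{\sqrt{2t}\,\bar h(x)^2z^2}{4x\,a(x)}\ge z\bar h(x)\ge h(z)-\lambda x .$$
The last step follows by considering $z\ge x$ and $z<x$ separately. Using (6), we get
$$u_t+\tfrac12z^2u_{xx}-(bx+h(z))u_x\ge-C_1t^{-1/2}u,\qquad C_1=C_1(\lambda,\beta,T).$$
Thus $\varphi=e^{2C_1\sqrt t}u$ is comparable to $\Psi_t(x)$ for $x\ge1$ and satisfies
$$\varphi_t+\tfrac12z^2\varphi_{xx}-(bx+h(z))\varphi_x\ge0 .\tag{7}$$

The function $\varphi$ is $C^{1,2}$ in $(\sqrt t,x)$, so Itô's formula applies. It is increasing and convex in $x$. By (7), $\varphi(t,1+X_t)$ is a local submartingale. It is of class (D), hence a submartingale, and (4) follows.

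The same argument for $\varphi(t-\theta,1+X_t)$ gives (5) with $\delta=1$. For general $\delta$, apply this case to $X/\delta$, which is an $h_\delta$-process for $h_\delta(r)=h(\delta r)/\delta$. The constants $\lambda$ and $\beta$ are unchanged, and the corresponding integral satisfies $I_\delta(x/\delta)\le I(x)+\lambda^2\log(1/\delta)$. ∎

## 3. An extremal solution

The next lemma shows that the exponent in Lemma 5 is attained. The key is the feedback rule $h(Z)=kY$, with a suitable constant $k$.

**Lemma 6.** Suppose $I(\infty)=\infty$. Let $1\le y<x$ and $0<\Delta\le T$. There is a pair $(Y,Z)$, adapted to $B^1$, with $Z\ge0$ and $\int_0^\Delta Z^2dt<\infty$ a.s., such that
$$dY=-h(Z)\,dt+Z\,dB^1,\qquad Y_0=y,\qquad 0\le Y\le x .$$
The process $Y$ is absorbed in $\{0,x\}$ before time $\Delta$, and
$$P(Y_\Delta=x)\le C_0\,\frac yx\exp\Big(-\sqrt{2\Delta\,(I(x)-I(y))}\Big),\tag{8}$$
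where $C_0=C_0(\lambda,T)\ge1$.

*Proof.* Put $k=\sqrt{2(I(x)-I(y))/\Delta}$, so that the exponential in (8) equals $e^{-k\Delta}$.

*Final phase.* From a time $t_1<\Delta$, use $Z_t=(\Delta-t)^{-1/2}$ until $Y$ leaves $(0,x)$, and $Z=0$ afterwards. The drift is integrable on $[t_1,\Delta)$, while the quadratic variation of the unstopped integral diverges. So the exit occurs strictly before $\Delta$. Since $Y$ is a bounded supermartingale, the conditional probability of ending at $x$ is at most $Y_{t_1}/x$.

If $k<1$, take $t_1=0$. Then (8) holds because $k\Delta\le T$.

*First phase, for $k\ge1$.* Since $I(\infty)=\infty$, $h$ is unbounded, hence strictly increasing. The function $q(w)=h^{-1}(kw)$ is convex and locally Lipschitz on $[0,\infty)$, with $q(0)=0$ and $q(w)\ge kw/\lambda$. Up to time $t_1=(\Delta-1/k)^+$ use $Z=q(Y)$, so that
$$dY=-kY\,dt+q(Y)\,dB^1,$$
with absorption at $x$. The process stays positive. If it is not absorbed by time $t_1$, run the final phase.

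Until absorption, $e^{kt}Y_t$ is a nonnegative local martingale. So the probability of reaching $x$ during the final phase is at most $(y/x)e^{-kt_1}\le e\,(y/x)e^{-k\Delta}$.

For the first phase, use the scale function
$$s(r)=\int_0^r\exp\Big(-\int_v^x\frac{2kw}{q(w)^2}\,dw\Big)dv .$$
Since $2kw/q(w)^2\le2\lambda^2/w$, we have $s(x)\ge x/(1+2\lambda^2)$. By convexity, $s(y)\le ys'(y)$. The probability of reaching $x$ in the first phase is therefore at most
$$\frac{s(y)}{s(x)}\le(1+2\lambda^2)\,\frac yx\,s'(y).$$
Substituting $r=q(w)$ and integrating by parts,
$$-\log s'(y)=\frac2k\int_{q(y)}^{q(x)}\frac{h(r)h'(r)}{r^2}dr\ge\frac2k\big(I(q(x))-I(q(y))\big)-\frac{\lambda^2}k .$$
By (3), $I(q(x))\ge I(x)-\lambda^2\log\lambda$. Since $h\le ky$ on $[0,q(y)]$,
$$I(q(y))\le I(ky)+(ky)^2\int_{ky}^\infty r^{-3}dr\le I(y)+\lambda^2\log k+\tfrac12 .$$
As $(\log k)/k$ is bounded for $k\ge1$,
$$-\log s'(y)\ge\frac2k\big(I(x)-I(y)\big)-C=k\Delta-C .$$
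This proves (8). ∎

The construction can be started at any deterministic time $t_0$ using the increments of $B^1$ after $t_0$. It is then independent of $\mathcal F_{t_0}$.

## 4. Proof of Theorem 1

### Part (i)

We allow a stopping time $\tau$ as horizon. Let $\eta$ be $\mathcal F_\tau$-measurable with $E\Psi_\tau(|\eta|+F)<\infty$.

Uniqueness of $Y$ follows from Lemma 5, and $Y$ determines $Z$. By (4), every solution in the stated class satisfies
$$\Psi_t(|Y_t|)\le M_t:=C\,E[1+\Psi_\tau(|\eta|+F)\mid\mathcal F_t],\qquad t\le\tau.\tag{9}$$

For existence, let $\alpha^j_t=\sup_{|y|\le j}|f(t,y,0)|$. By Borel–Cantelli, there are constants $c_j>0$ such that $\alpha=\sum_jc_j\alpha^j$ is a.s. integrable on $[0,T]$. Put
$$\tau_k=\tau\wedge\inf\Big\{t:\int_0^t\alpha_s\,ds\ge k\Big\}.$$
Almost surely $\tau_k=\tau$ for large $k$.

Consider the terminal value $\eta1_{\{|\eta|\le k\}}$ and the generator $f1_{[0,\tau_k]}$. The data are bounded, and each $\alpha^j1_{[0,\tau_k]}$ lies in $L^1(dt\times dP)$. The generator is continuous and monotone in $y$ and Lipschitz in $z$. Under these hypotheses [BDH, Theorem 4.2] gives a solution $(Y^k,Z^k)$ with $E\sup|Y^k|^2+E\int|Z^k|^2dt<\infty$. Every $Y^k$ satisfies (9).

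For $l\ge k$, $|Y^k-Y^l|$ is an $h$-process on $[0,\tau_k]$, and
$$\Psi_{\tau_k}(|Y^k_{\tau_k}-Y^l_{\tau_k}|)\le CM_{\tau_k}1_{\{\tau_k<\tau\}\cup\{|\eta|>k\}}\longrightarrow0\quad\text{in }L^1 .$$
By (5) and Doob's inequality, $Y^k$ converges uniformly on $[0,\tau]$ in probability. The limit $Y$ is continuous, satisfies (9), and has $Y_\tau=\eta$.

For $j>M_0$ let $\sigma_j=\tau_j\wedge\inf\{t:M_t\ge j\}$. On $[0,\sigma_j]$ all the $Y^k$ are bounded by $j$. For $k,l\ge j$, Itô's formula for $|Y^k-Y^l|^2$ gives
$$E\int_0^{\sigma_j}|Z^k-Z^l|^2dt\le C\,E\sup_{t\le\sigma_j}|Y^k_t-Y^l_t|^2\longrightarrow0 .$$
Let $Z$ be the limit. We pass to the limit in the equation on $[0,\sigma_j]$, using the Lipschitz property in $z$ and dominated convergence with majorant $\alpha^j+\lambda|Z|$. Almost surely $\sigma_j=\tau$ for large $j$, so $(Y,Z)$ is a solution. ∎

### Part (ii)

A solution with $f\ge0$ and $Y^-$ of class (D) is a supermartingale. If $\xi\ge0$, it follows that
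$$Y\ge0,\qquad EY_t\le Y_0<\infty .\tag{10}$$
If $I(\infty)<\infty$, then $\nu$ has infinite mean, and (10) is impossible for any $\xi$ with law $\nu$. So assume $I(\infty)=\infty$.

Let $p_n=\nu([2^n,2^{n+1}))$. By (3), $\sum_{n\ge0}p_n\Psi_T(2^n)=\infty$. Choose disjoint finite sets $\Lambda_N\subset\{n:2^n>N\}$, for $N\ge1$, with
$$S_N:=\sum_{n\in\Lambda_N}p_n\Psi_T(2^n)\ge2C_0\Psi_T(N).$$
Choose $t_N\in(0,T)$ so small that $\Psi_{T-t_N}(2^n)\ge\frac12\Psi_T(2^n)$ for all $n\in\Lambda_N$.

Partition $\Omega$ into $\mathcal F_{t_N}$-events of probabilities $p_n\Psi_T(2^n)/S_N$, indexed by $n\in\Lambda_N$. On the $n$-th event run Lemma 6 on $[t_N,T]$ with $y=N$ and $x=2^n$. This gives a bounded solution $(Y^N,Z^N)$ on $[t_N,T]$ with generator $h(|z|)$ and $Y^N_{t_N}=N$.

The right side of (8) is at most $C_0\Psi_\Delta(y)/\Psi_\Delta(x)$. Hence, for $n\in\Lambda_N$,
$$P(Y^N_T=2^n)\le\frac{p_n\Psi_T(2^n)}{S_N}\cdot\frac{2C_0\Psi_T(N)}{\Psi_T(2^n)}\le p_n .$$
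The variable $\xi_*=\sup_NY^N_T$ therefore satisfies $P(\xi_*\ge2^n)\le\nu([2^n,\infty))$. It is finite, discrete and stochastically dominated by $\nu$.

Since $\mathcal F_T$ is atomless, $\xi_*$ is its own quantile function evaluated at some $\mathcal F_T$-measurable uniform variable. Evaluating the quantile function of $\nu$ at the same variable gives $\xi\ge\xi_*$ with law $\nu$.

Suppose $(Y,Z)$ solves (1) with this $\xi$, with $f\ge h(|z|)$ and $Y^-$ of class (D). We have $f(t,Y,Z)-h(|Z^N|)\ge-h(|Z^N-Z|)$. By Tanaka's formula and (10), $(Y^N-Y)^+$ is a bounded $h$-process on $[t_N,T]$ that vanishes at $T$. Lemma 5 gives $Y_{t_N}\ge N$ for every $N$, contradicting (10). ∎

## 5. Proof of Theorem 2

### Part (i)

The function $G$ is unbounded. For large $j$ choose $s_j$ and $x_j$ with $G(s_j)=2^j$ and $I(x_j)=s_j$. Both sequences increase to infinity. Put $\Delta_j=4^j/(128\,s_j)$. Since
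$$\int_{s_j}^{s_{j+1}}\frac{G(s)^2}{s^2}\,ds\le\frac{4^{j+1}}{s_j},$$
we have $\sum_j\Delta_j=\infty$.

Let $Y$ and $Y'$ be two solutions in the class, and let $X=|Y-Y'|$. This is a continuous $h$-process with $X_T=0$. Stopping $|Y|$ and $|Y'|$ at the level $x_j$ gives a constant $K_0$ such that
$$2x_j\,P(\sup_tX_t\ge2x_j)\le K_0e^{-2^j}.$$

Fix $t<T$ and a large $n$. Put $t_n=t$ and $t_{j+1}=(t_j+\Delta_j)\wedge T$ for $j\ge n$. Define
$$A_n=\{X_t<2x_n\},\qquad A_{j+1}=A_j\cap\{X<2x_j\text{ on }[t_j,t_{j+1}]\},\qquad m_j=E[X_{t_j}1_{A_j}].$$
Let $\tau_j=t_{j+1}\wedge\inf\{s\ge t_j:X_s\ge2x_j\}$. Then
$$E[X_{\tau_j}1_{A_j}]\le m_{j+1}+K_0e^{-2^j}.$$

On $A_j$ we have $X\le2x_j$ on $[t_j,\tau_j]$. Since $\sqrt{2\Delta_js_j}=2^j/8$, (3) gives
$$\Psi_{\tau_j-t_j}(X_{\tau_j})\le Ce^{2^j/8}X_{\tau_j}\quad\text{on }A_j .$$
Apply (5) to $X1_{A_j}$ on $[t_j,\tau_j]$ with $\delta=e^{-2^j}$. If $n$ is large enough, then for all $j\ge n$,
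$$m_j\le Ce^{-2^j}+Ce^{\lambda\sqrt{2T2^j}+2^j/8}\big(m_{j+1}+K_0e^{-2^j}\big)\le e^{2^j/4}\big(m_{j+1}+e^{-2^j}\big).$$

Since $\sum\Delta_j=\infty$, eventually $t_j=T$ and $m_j=0$. Iterating, and using $\prod_{i=n}^je^{2^i/4}\le e^{2^j/2}$, we get
$$E[X_t1_{\{X_t<2x_n\}}]=m_n\le\sum_{j\ge n}e^{-2^{j-1}}.$$
Letting $n\to\infty$ gives $X_t=0$. ∎

### Part (ii)

Now define $x_j$ by $I(x_j)=2^j$, and put
$$\Delta_j=2^{-j-1}\big(G(2^{j+2})+j+\log C_0\big)^2 .$$
Since $G$ is monotone and the integral is finite, $\sum\Delta_j<\infty$. Choose $n$ with $\sum_{j\ge n}\Delta_j\le T$, and let $t_j=\sum_{n\le i<j}\Delta_i$.

Start from $Y_0=x_n$. If $Y_{t_j}=x_j$, run Lemma 6 on $[t_j,t_{j+1}]$ with $y=x_j$ and $x=x_{j+1}$. Once $Y$ reaches $0$, keep $Y=Z=0$.

Let $\pi_j=P(Y_{t_j}=x_j)$. By (8),
$$x_{j+1}\pi_{j+1}\le x_j\pi_j\,e^{-G(2^{j+2})-j}\le x_n\,e^{-G(2^{j+2})-j}.$$
Thus $\pi_j\to0$, and almost surely only finitely many stages occur. So $(Y,(Z,0,\dots,0))$ solves (1) with $\xi=0$ and $f=h(|z|)$.

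The process $Y$ is a nonnegative supermartingale. For any stopping time $\tau$ and any $j>n$,
$$E[Y_\tau1_{\{Y_\tau\ge x_j\}}]\le E[Y_{\tau\vee t_j}1_{\{Y_{t_j}=x_j\}}]\le x_j\pi_j .$$
Hence, for $l>n$,
$$E[\Phi(Y_\tau)1_{\{Y_\tau\ge x_l\}}]\le\sum_{j\ge l}e^{G(2^{j+1})}x_j\pi_j\le x_n\sum_{j\ge l}e^{1-j}.$$
This tends to $0$ uniformly in $\tau$, so $\Phi(Y)$ is of class (D). ∎

## 6. Properties of the evaluation

Put $\psi_t=\Psi_t$ in setting (II), and $\psi_t(x)=x$ in (I) and (III). Constants may now depend on the data.

The evaluation $\mathcal E_{\theta,\tau}\eta$ is defined for $\mathcal F_\tau$-measurable $\eta$ with $E\psi_\tau(|\eta|)<\infty$. In (II) this was shown in Section 4. In (III), a unique class (D) solution exists for every integrable $\eta$ by [BDH, Theorems 6.2 and 6.3]; see [KR1, Theorem 3.6].

In (III) let $h_0(r)=\gamma\min(r,r^\kappa)$, whose integral $I$ is bounded. Then
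$$\operatorname{sgn}(y)f(t,y,z)\le|f(t,0,0)|+\gamma(2+g_t)+\beta|y|+h_0(|z|).$$
So (4) applies with $h_0$. In all three settings there is therefore an integrable $F_1\ge0$ such that
$$\psi_\theta(|\mathcal E_{\theta,\tau}\eta|)\le C\,E[F_1+\psi_\tau(|\eta|)\mid\mathcal F_\theta].\tag{11}$$

Call a sequence of $\mathcal F_{\tau_n}$-measurable variables $\eta_n$ *dominated* if $\psi_{\tau_n}(|\eta_n|)$ is uniformly integrable. By (11), $\mathcal E_{\sigma_n,\tau_n}\eta_n$ is then dominated at any times $\sigma_n\le\tau_n$.

In (II) and (III), a *subsolution* is a càdlàg process $Y$ with $\psi_t(|Y_t|)$ of class (D) and
$$dY=-f(t,Y,Z)\,dt+Z\,dB+dA,\qquad A\text{ adapted and nondecreasing}.$$

**Lemma 7.** In (II) or (III), let $Y^n$ be subsolutions on $[\theta,\tau_n]$. Suppose $(Y^n_{\tau_n})$ and $(\eta_n)$ are dominated, and $(Y^n_{\tau_n}-\eta_n)^+\to0$ in probability. Then $(Y^n_\theta-\mathcal E_{\theta,\tau_n}\eta_n)^+\to0$ in probability.

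*Proof.* Let $(\bar Y^n,\bar Z^n)$ be the solution with terminal value $\eta_n$. By the Tanaka–Meyer formula, $X^n=(Y^n-\bar Y^n)^+$ is an $h$-process, where $h(r)=\lambda r$ in (III). Moreover $E\psi_{\tau_n}(X^n_{\tau_n})\to0$. In (II) the claim follows from (5).

In (III), put $\alpha^n=\gamma+2\gamma(g+|\bar Y^n|+|\bar Z^n|)^\kappa$. By (Z),
$$|f(t,\bar Y^n,z)-f(t,\bar Y^n,\bar Z^n)|\le\alpha^n+h_0(|z-\bar Z^n|).$$
So $X^n+\int_\theta^\cdot\alpha^n\,dt$ is an $h_0$-process.

Fix $q\in(\kappa,1)$. By (11) and the weak maximal inequality, $E\sup|\bar Y^n|^q$ is bounded. By [BDH, Lemma 3.1],
$$E\Big(\int_0^{\tau_n}|\bar Z^n|^2dt\Big)^{q/2}\le C\,E\big[\sup|\bar Y^n|^q+F^q\big].$$
By Jensen's inequality, $\Gamma_n=\int_\theta^{\tau_n}\alpha^n\,dt$ is therefore bounded in $L^p$, where $p=q/\kappa>1$. Now (4) for $h_0$ gives
$$X^n_t\le C\big(1+M^n_t+E[\Gamma_n\mid\mathcal F_t]\big),\qquad M^n_t=E[X^n_{\tau_n}\mid\mathcal F_t].$$

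Let $A_n=\{M^n_\theta<1\}$ and $\sigma_n=\tau_n\wedge\inf\{t\ge\theta:M^n_t\ge1\}$. By Doob's inequality, $P(A_n\cap\{\sigma_n=\tau_n\})\to1$, so $X^n_{\sigma_n}\to0$ in probability. Since $M^n$ is continuous, $1_{A_n}\sup_{[\theta,\sigma_n]}X^n$ is bounded in $L^p$.

For $h(r)=\lambda r$ we have $\Psi_T(x)=o(x^p)$ at infinity. Hence $E\Psi_T(1_{A_n}X^n_{\sigma_n})\to0$. Applying (5) with this $h$ to $1_{A_n}X^n$ on $[\theta,\sigma_n]$ proves the claim. ∎

Constant sequences give the comparison principle: a subsolution with $Y_\tau\le\eta$ satisfies $Y_\theta\le\mathcal E_{\theta,\tau}\eta$. Mirror statements follow by passing to the generator $-f(t,-y,-z)$.

**Lemma 8.** In all three settings the following hold.

* **(E1)** $\mathcal E$ is monotone, $\mathcal E_{\theta,\theta}\eta=\eta$, and $\mathcal E_{\theta,\sigma}\mathcal E_{\sigma,\tau}=\mathcal E_{\theta,\tau}$. It is local: if $(\theta,\tau,\eta)=(\theta',\tau',\eta')$ on a set $A\in\mathcal F_\theta\cap\mathcal F_{\theta'}$, the two evaluations agree on $A$.
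* **(E2)** There is a constant $K$ with $\mathcal E_{\theta,\tau}(\eta+c)\le\mathcal E_{\theta,\tau}\eta+Kc$ for all constants $c\ge0$.
* **(E3)** If $(\eta_n)$ and $(\eta_n')$ are dominated and $\eta_n-\eta_n'\to0$ in probability, then $\mathcal E_{\theta,\tau_n}\eta_n-\mathcal E_{\theta,\tau_n}\eta_n'\to0$ in probability.
* **(E4)** Let $\theta\le\tau_n\to\theta$ a.s., let $(\eta_n)$ be dominated, and let $\zeta$ be $\mathcal F_\theta$-measurable with $E\psi_T(|\zeta|)<\infty$. For either sign, $(\zeta-\eta_n)^\pm\to0$ in probability implies $(\zeta-\mathcal E_{\theta,\tau_n}\eta_n)^\pm\to0$ in probability.

*Proof.* Setting (I) is immediate. In the other settings, (E1) follows from comparison and uniqueness, and (E3) from Lemma 7. If $Y$ is a solution, then $Y_t-ce^{\beta(T-t)}$ is a subsolution. This gives (E2) with $K=e^{\beta T}$.

For (E4) put
$$Y_t=\zeta+\int_\theta^t\sup_{|y|\le|\zeta|+1}|f(s,y,0)|\,ds .$$
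This is a subsolution, with $Z=0$, up to the time $\sigma$ at which the integral reaches $1$ (with $\sigma=T$ if it never does). We have $P(\tau_n>\sigma)\to0$. Apply Lemma 7 on $[\theta,\tau_n\wedge\sigma]$ with terminal values $\mathcal E_{\tau_n\wedge\sigma,\tau_n}\eta_n$. This proves the statement with the plus sign, and the other is its mirror image. ∎

## 7. Proof of Theorem 3

Immediate stopping gives $L_\theta\le V(\theta)\le W(\theta)\le U_\theta$. Locality gives $W(\theta)=W(\theta')$ on $\{\theta=\theta'\}$.

Stopping times after $\theta$ can be pasted along countable $\mathcal F_\theta$-partitions. By locality, each essential supremum or infimum of evaluations below is therefore attained a.s. up to any prescribed constant error. We use this without further comment.

### Step 1. The game just after a stopping time

We claim that, for every stopping time $\rho$,
$$W(\rho)\ge\min(U_\rho,\overline L_\rho),\qquad V(\rho)\le\max(L_\rho,\underline U_\rho),\tag{12}$$
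$$V(\rho)\ge\min(U_\rho,\overline L_\rho,\underline U_\rho).\tag{13}$$

The variables $\overline L_\rho$ and $\underline U_\rho$ are $\mathcal F_\rho$-measurable, by the measurable projection theorem and the usual conditions. Given $\sigma\ge\rho$, the optional set
$$\{(t,\omega):\rho<t<\sigma\wedge(\rho+1/n),\ |\arctan L_t-\arctan\overline L_\rho|<1/n\}$$
has projection $\{\rho<\sigma\}$. By the optional section theorem [DM, IV.84], it contains the graph of a $[0,\infty]$-valued stopping time $\tau_n'$ with $P(\tau_n'<\infty)\ge P(\rho<\sigma)-1/n$.

Put $\tau_n=\tau_n'\wedge(\rho+1/n)\wedge T$. Then:

* $\tau_n\to\rho$, and $\tau_n>\rho$ on $\{\rho<T\}$;
* $P(\rho<\sigma\le\tau_n)\to0$;
* $L_{\tau_n}\to\overline L_\rho$ in probability on $\{\rho<\sigma\}$.

Taking $\sigma=T$ and using Fatou's lemma shows that $E\psi_T(|\overline L_\rho|)<\infty$. The same construction applies to $U$ and $\underline U_\rho$.

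For general $\sigma$,
$$J(\tau_n,\sigma)\to\overline L_\rho1_{\{\sigma>\rho\}}+U_\rho1_{\{\sigma=\rho\}}\quad\text{in probability}.$$
By (E4), $\mathcal J_\rho(\tau_n,\sigma)$ has the same limit. This gives the first inequality in (12). Similarly, given $\tau\ge\rho$, the construction for $U$ gives $\sigma_n$ with
$$\mathcal J_\rho(\tau,\sigma_n)\to\underline U_\rho1_{\{\tau>\rho\}}+L_\rho1_{\{\tau=\rho\}}.$$
This gives the second inequality.

For (13), take the $\tau_n$ associated with $\sigma=T$. Choose $\sigma_n\ge\rho$ with $\mathcal J_\rho(\tau_n,\sigma_n)\le V(\rho)+1/n$. We have
$$J(\tau_n,\sigma_n)\ge\min\Big(L_{\tau_n},\,U_\rho,\,\inf_{\rho<s<\tau_n}U_s\Big),$$
so (E4) gives (13).

The necessity of (R) follows at once from (12).

### Step 2. A verification principle

Assume (R). Let $X(\tau)$ be $\mathcal F_\tau$-measurable variables, indexed by stopping times, with $L_\tau\le X(\tau)\le U_\tau$ and $X(\tau)=X(\tau')$ on $\{\tau=\tau'\}$. Fix $\theta$. Suppose that for every $\varepsilon>0$ there is a stopping time $\rho\ge\theta$ such that
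$$X(\rho)\le\max(L_\rho,\overline L_\rho)+\varepsilon,\tag{14}$$
$$X(\theta)\le\mathcal E_{\theta,\rho'}X(\rho')\quad\text{for all stopping times }\rho'\text{ with }\theta\le\rho'\le\rho .\tag{15}$$
We claim that $X(\theta)\le V(\theta)$.

By (14), the bound $X(\rho)\le U_\rho$, condition (R) and (13),
$$X(\rho)-\varepsilon\le\max\big(L_\rho,\min(U_\rho,\overline L_\rho)\big)\le\max\big(L_\rho,\min(U_\rho,\overline L_\rho,\underline U_\rho)\big)\le V(\rho).$$
So there is $\tau^*\ge\rho$ with $\mathcal J_\rho(\tau^*,\sigma')\ge X(\rho)-2\varepsilon$ for all $\sigma'\ge\rho$.

For any $\sigma\ge\theta$, locality gives
$$\mathcal E_{\rho\wedge\sigma,\,\tau^*\wedge\sigma}J(\tau^*,\sigma)\ge X(\rho\wedge\sigma)-2\varepsilon .$$
Indeed, the left side equals $U_\sigma$ on $\{\sigma<\rho\}$ and $\mathcal J_\rho(\tau^*,\sigma\vee\rho)$ on $\{\sigma\ge\rho\}$.

By (E1), (E2) and (15), $\mathcal J_\theta(\tau^*,\sigma)\ge X(\theta)-2K\varepsilon$. As $\sigma$ and $\varepsilon$ are arbitrary, the claim follows.

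### Step 3. The upper value satisfies (14)

For $\tau\le\rho$ put
$$\eta(\tau,\rho)=L_\tau1_{\{\tau<\rho\}}+W(\rho)1_{\{\tau=\rho\}}.$$
For all $\theta\le\rho$ we have
$$W(\theta)\le\operatorname*{ess\,sup}_{\theta\le\tau\le\rho}\mathcal E_{\theta,\tau}\eta(\tau,\rho).\tag{16}$$
To see this, choose $\sigma\ge\rho$ with $\mathcal J_\rho(\tau,\sigma)\le W(\rho)+\delta$ for all $\tau\ge\rho$. For any $\tau\ge\theta$, locality gives
$$\mathcal E_{\tau\wedge\rho,\,\tau\wedge\sigma}J(\tau,\sigma)\le\eta(\tau\wedge\rho,\rho)+\delta .$$
Apply (E1) and (E2), and let $\delta\downarrow0$.

Now fix $\theta$ and $\varepsilon>0$. The set of stopping times $\tau\ge\theta$ with $W(\tau)\le L_\tau+\varepsilon$ a.s. contains $T$ and is closed under minima. Let $\rho$ be its essential infimum, and choose members $\rho_n\downarrow\rho$. For every $\tau\ge\theta$,
$$W(\tau)>L_\tau+\varepsilon\quad\text{on }\{\tau<\rho\}.\tag{17}$$
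Indeed, the time equal to $\tau$ on $\{W(\tau)\le L_\tau+\varepsilon\}$ and to $T$ elsewhere belongs to the set.

By (16), there are $\tau_n$ with $\rho\le\tau_n\le\rho_n$ and
$$W(\rho)\le\mathcal E_{\rho,\tau_n}(L_{\tau_n}+\varepsilon)+1/n .$$
Since $\limsup_nL_{\tau_n}\le\max(L_\rho,\overline L_\rho)$, (E4) gives (14) for $X=W$.

### Step 4. The upper value satisfies (15)

Fix $\rho'$ with $\theta\le\rho'\le\rho$, and constants $\delta_i>0$ with finite sum $\delta$. Put $\tau_0=\theta$. Using (16), choose successively $\tau_{i+1}$ between $\tau_i$ and $\rho'$ such that, with $\eta_{i+1}=\eta(\tau_{i+1},\rho')$,
$$W(\tau_i)\le\mathcal E_{\tau_i,\tau_{i+1}}\eta_{i+1}+\delta_i .\tag{18}$$
By (17),
$$\eta_i\le W(\tau_i)-\varepsilon1_{\{\tau_i<\rho'\}},\qquad i\ge1.\tag{19}$$

*Claim: almost surely, $\tau_i=\rho'$ for all large $i$.*

In (I), take expectations in (18) and (19) and sum. This gives $\sum_iP(\tau_i<\rho')<\infty$, which proves the claim.

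In (II) and (III), let $(Y^i,Z^i)$ solve the BSDE on $[\tau_i,\tau_{i+1}]$ with terminal value $\eta_{i+1}$. By (18) and (19),
$$Y^i_{\tau_i}-Y^{i-1}_{\tau_i}\ge\varepsilon1_{\{\tau_i<\rho'\}}-\delta_i,\qquad i\ge1 .\tag{20}$$

A nonnegative optional process of class (D) is bounded above by a uniformly integrable martingale, namely the martingale in the Mertens decomposition of its Snell envelope [DM, Appendix I]. Apply this to $\psi_T(|L|\vee|U|)$ and use (11). We obtain a single continuous martingale $\Gamma$ with $|Y^i|\le\Gamma$ on $[\tau_i,\tau_{i+1}]$ for all $i$.

Put $\alpha_t=\sup_{|y|\le\Gamma_t}|f(t,y,0)|$. For $k>\Gamma_0$ put
$$\sigma_k=T\wedge\inf\Big\{t:\Gamma_t+\int_0^t\alpha_s\,ds\ge k\Big\}.$$
There is a progressive process $v$ with $|v|\le\lambda$ such that
$$f(t,Y^i,Z^i)=f(t,Y^i,0)+v\cdot Z^i\quad\text{on each }(\tau_i,\tau_{i+1}].$$
Let $Q\sim P$ be the measure under which $B-\int v\,dt$ is a Brownian motion. On $\{\tau_i<\sigma_k\}$, the process $Y^i+\int\alpha\,dt$ is a bounded $Q$-submartingale on $[\tau_i,\tau_{i+1}\wedge\sigma_k]$. Therefore
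$$S_n=\sum_{i=0}^n1_{\{\tau_i<\sigma_k\}}\big(Y^i_{\tau_{i+1}\wedge\sigma_k}-Y^i_{\tau_i}\big)$$
satisfies $E^QS_n\ge-k$. On the other hand, telescoping and (20) give
$$S_n\le2k+\delta-\varepsilon\,\#\{1\le i\le n:\tau_i<\sigma_k\wedge\rho'\}.$$
So almost surely only finitely many $\tau_i$ are smaller than $\sigma_k\wedge\rho'$. Almost surely $\sigma_k=T$ for large $k$, and the claim follows.

By (18), (19), (E1) and (E2),
$$W(\theta)\le\mathcal E_{\theta,\tau_n}W(\tau_n)+K\delta .$$
The dominated sequences $W(\tau_n)$ and $\mathcal E_{\tau_n,\rho'}W(\rho')$ agree on $\{\tau_n=\rho'\}$. By the claim and (E3),
$$\mathcal E_{\theta,\tau_n}W(\tau_n)\to\mathcal E_{\theta,\rho'}W(\rho')\quad\text{in probability}.$$
Letting $\delta\downarrow0$ proves (15) for $X=W$.

Step 2 now gives $W(\theta)\le V(\theta)$ under (R). This proves sufficiency.

### Step 5. Reflected BSDEs

Let $(Y,Z,R)$ solve the reflected BSDE. Since $\overline L_t\le Y_{t+}\le\underline U_t$ for $t<T$, condition (R) holds. We apply Step 2 with $X(\tau)=Y_\tau$ and
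$$\rho=\inf\{t\ge\theta:Y_t\le L_t+\varepsilon\}.$$

On $\{Y_\rho\le L_\rho+\varepsilon\}$, (14) is clear. On the complement, (2) gives $Y_\rho\le Y_{\rho+}$, and the definition of $\rho$ gives $Y_{\rho+}\le\overline L_\rho+\varepsilon$. So (14) holds.

We have $Y_t>L_t+\varepsilon$ on $[\theta,\rho)$, and hence $Y_{t-}\ge\limsup_{s\uparrow t}L_s+\varepsilon$ on $(\theta,\rho]$. By (2), $R$ is nonincreasing on $[\theta,\rho]$.

For $\theta\le\rho'\le\rho$, the process of right limits of $Y_{\cdot\wedge\rho'}$ is therefore a càdlàg subsolution on $[\theta,\rho']$. The class (D) requirement holds because $\psi_T(|Y|)$ is bounded by a continuous martingale, as in Step 4. This subsolution is at least $Y_\theta$ at $\theta$ and equals $Y_{\rho'}$ at $\rho'$. Comparison gives (15). Hence $Y_\theta\le V(\theta)$.

Now apply this result to $-Y$, with barriers $(-U,-L)$ and generator $-f(t,-y,-z)$. It shows that $Y_\theta$ is at least the upper value of the game in which ties pay $U$ instead of $L$. That upper value is at least $W(\theta)$. Thus $Y_\theta=V(\theta)=W(\theta)$.

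The process $Y$ is optional, being adapted with left and right limits. By the section theorem it is determined by its values at stopping times. It determines $Z$ and $R$, because a continuous local martingale of finite variation is constant. ∎

## 8. The $L^1$ threshold

*Proof of Corollary 4.* If $I(\infty)<\infty$, then $\Psi_t(x)$ is comparable to $x$. Theorem 1(i) gives (b) and (c), and Theorem 3 in setting (II) gives (d).

Suppose $I(\infty)=\infty$. Then $\Psi_T(x)/x\to\infty$, so some law with finite mean has $\int\Psi_T\,d\nu=\infty$. By Theorem 1(ii), (b) fails for $f=h(|z|)$.

Theorem 2(ii) with $G=0$ gives a nonzero class (D) solution $(Y,Z)$ with $\xi=0$, so (c) fails.

Finally take $L=-1$ and $U=1+Y$ on $[0,T)$, with $\xi=0$. Both $(0,0,0)$ and $(Y,Z,0)$ solve the reflected BSDE, so (d) fails. ∎

**The question of Fan, Hu and Tang.** The function $r/\ell_{n,\alpha}(r)$ of [FHT1] is increasing and concave for large $r$, and comparable to $r$ on bounded intervals. So it is comparable to an admissible $h$ lying below it. For this $h$, $I(\infty)=\infty$ exactly when $\alpha\le1/2$. By Theorem 1(ii), for every $n\ge1$ and $0<\alpha\le1/2$ there is an integrable $\xi$ for which the BSDE with generator $|z|/\ell_{n,\alpha}(|z|)$ has no class (D) solution. The answer to their question is therefore negative in the whole open range.

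**The role of (Z) in [KR1].** For $h(r)=\lambda r$, the solution in Theorem 2(ii) also solves the linear equation with generator $\lambda z_1$. So although (Z) is unnecessary for existence in [KR1, Theorem 1], it cannot simply be dropped from the uniqueness result [KR1, Theorem 2]. Uniqueness fails even for a linear generator and barriers that are continuous and uniformly separated on $[0,T)$.
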